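\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cx}{\mathbb{C}}
\newcommand{\qu}{\mathbb{H}}
\newcommand{\sol}{\mathcal{S}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Hypercomplexification without twistor spaces]{Hypercomplexification of
manifolds with a linear connection, without twistor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bielawski's theorem that a real-analytic manifold $X$
with a real-analytic linear connection is the fixed point set of $SO(3)$ in a
hypercomplex manifold of four times the dimension, which is hyperk\"ahler for a
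Levi-Civita connection. The points of this manifold are maps from the $2$-sphere
to the complexification of $X$ which satisfy the geodesic equation along a
Cauchy--Riemann vector field. They are found by the inverse function theorem.
The group acts by rotating the sphere, the quaternions act on Jacobi fields, and
the metric is a Wronskian.
\end{abstract}

\maketitle

\thispagestyle{empty}

Let $\nabla$ be a real-analytic linear connection on a real-analytic
$n$-manifold $X$. Each non-constant geodesic $\gamma$ sweeps out an immersed
surface $(t,s)\mapsto s\dot\gamma(t)$ in $TX$. These surfaces are the
\emph{leaves} of the canonical foliation. Some neighbourhood $M$ of $X$ in $TX$
carries a complex structure, called \emph{adapted}, for which $t+is$ is a
holomorphic parameter on every leaf.

For a Riemannian metric $g$ this structure was introduced by Lempert and
Sz\H{o}ke \cite{LS} and by Guillemin and Stenzel \cite{GS}. It comes with a
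K\"ahler metric whose K\"ahler form is $d\Theta$, where
$\Theta_v(a)=g(v,d\pi(a))$ and $\pi:TX\to X$ is the projection. General
connections were treated by Sz\H{o}ke \cite{Sz} and by Bielawski \cite{Bi}, who
went on to double the dimension a second time. We regard $M$ as the zero section
of its holomorphic tangent bundle $T^{1,0}M$.

\begin{theorem}[{\cite[Propositions 3.1 and 3.2, and \S5]{Bi}}]\label{main}
Some neighbourhood $W$ of $X$ in $T^{1,0}M$ has a hypercomplex structure
$(I,J,K)$ with the following properties.
\begin{enumerate}
\item $SO(3)$ acts on $W$, rotating the sphere of complex structures, and its
fixed point set is $X$.
\item $I$ is the complex structure of $T^{1,0}M$. With any of its complex
structures, $W$ is biholomorphic to a neighbourhood of $X$ in $T^{1,0}M$.
\item For each leaf $L$, the set $W\cap T^{1,0}L$ is an immersed hypercomplex
submanifold, modelled on an open subset of the flat space $\cx^2=\qu$.
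\item $X$ is totally geodesic for the Obata connection, which induces on $X$ the
torsion-free connection with the same geodesics as $\nabla$.
\item $M\cap W$ is totally geodesic as well. The induced connection preserves
the complex structure, its curvature has type $(1,1)$, and the leaves are flat
and totally geodesic.
\item Suppose that $\nabla$ is the Levi-Civita connection of a real-analytic
metric $g$ of signature $(p,q)$. Then $W$ has an $SO(3)$-invariant hyperk\"ahler
metric $G$ of signature $(4p,4q)$. It restricts to $g$ on $X$ and to the
Lempert--Sz\H{o}ke metric on $M\cap W$, that is, $G(\cdot,I\cdot)=d\Theta$
there.
\end{enumerate}
\end{theorem}

The proof in \cite{Bi} glues a twistor space from two open subsets of
$\cx\times T^{1,0}M$, equips it with a real structure, and computes the normal
bundles of certain sections. The manifold $W$ then comes from Kodaira's
deformation theorem \cite{Ko} and the twistor correspondence \cite{HKLR}, and the
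symmetry from integrating a local action of $PSL(2,\cx)$. The related theorems
of Feix \cite{F1,F2} and Kaledin \cite{Ka} start from a connection on $M$ of the
kind in (5), which is here part of the conclusion, and they provide only a
circle action. Feix's proofs, and their extension by Mayrand \cite{Ma}, also
glue twistor spaces.

We replace all of this by one equation. Let $D$ be the Cauchy--Riemann vector
field of $S^3$. Our $W$ consists of the maps $f:S^2=S^3/U(1)\to M$, close to
constants in $X$, which satisfy a reality condition and
$$\nabla_DDf=0.$$
The equation is visibly invariant under rotations. At a constant map its
linearisation is $D^2$, which is diagonalised by spherical harmonics, so the
inverse function theorem applies. This is the only analysis in the proof. The
quaternion relations, their integrability and the closedness of the K\"ahler
forms then take a few lines each. We use no deformation theory, no twistor
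correspondence and no integrability theorem. Apart from textbook material, we
quote only the existence of complexifications and of the Obata connection. The
description of the case of zero curvature by Nahm's equations \cite[\S4]{Bi} is
a separate result, which we do not revisit.

Several ingredients are borrowed. The operator $D$, the conjugation $*$ below,
and the idea of obtaining hyperk\"ahler metrics from equations on $S^2$ belong
to the harmonic superspace method of Galperin, Ivanov, Ogievetsky and Sokatchev
\cite{GIOS1,GIOS2}; see \cite{DS} for a mathematical account of its local
theory. For a Levi-Civita connection our equation has the form of the field
equation of their $\omega$-hypermultiplet; see \cite[(13)]{BBM} with the
potentials set to zero. It is also a relative of Newman's good cut equation
\cite{Ne,AN}. The space $E_f$ below plays the part of $H^0(N(-1))$ in
\cite{HKLR}, where $N$ is the normal bundle of a twistor line. Section
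\ref{adapted} recalls the construction of \cite[\S1]{Bi} and \cite{Sz}. What we
add is a direct proof of Theorem \ref{main} from the equation.

\section{Adapted complex structures}\label{adapted}

The theorem involves only the geodesics of $\nabla$, so we replace $\nabla$ by
its symmetric part and assume that it is torsion-free. We shall twice use a fact
familiar from the tubular neighbourhood theorem: a local diffeomorphism which
restricts to a closed embedding of a closed submanifold is injective on some
neighbourhood of that submanifold.

By \cite{WB}, $X$ is the fixed point set of an antiholomorphic involution $\tau$
of a complex $n$-manifold $X^\cx$. Each point of $X$ has a \emph{real chart},
that is, a holomorphic chart in which $\tau$ is complex conjugation. After
shrinking $X^\cx$, the connection extends to a holomorphic one, compatible with
$\tau$, and so does $g$ in case (6). We keep the notation $\nabla$, $g$, $\exp$
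for the extensions, and write $\Gamma$ and $R$ for the Christoffel symbols and
the curvature.

The map $TX\ni v\mapsto\exp(iv)$ has differential $(a,b)\mapsto a+ib$ along the
zero section. It therefore identifies a neighbourhood $M$ of $X$ in $TX$, whose
fibres we take to be balls centred at $0$, with a $\tau$-invariant open subset
of $X^\cx$. A geodesic $\gamma$ of $X$ continues to the holomorphic geodesic
$$\gamma(t+is)=\exp\bigl(is\dot\gamma(t)\bigr),\qquad s\dot\gamma(t)\in M.$$
Under our identification the right-hand side is the point $s\dot\gamma(t)$. So
the complex structure of $M$ is the adapted one, and the leaves are the
complexified geodesics.

\section{Real structures and the flat case}\label{flat}

On the unit sphere $S^3\subset\cx^2$ put
$$D=z_1\frac{\partial}{\partial\bar z_2}-z_2\frac{\partial}{\partial\bar z_1},
\qquad j(z_1,z_2)=(-\bar z_2,\bar z_1),\qquad o=(1,0).$$
The complex vector field $D$ is tangent to $S^3$, and both $D$ and $j$ commute
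with $SU(2)$. A function $u$ has \emph{weight} $k$ if
$u(\lambda z)=\lambda^ku(z)$ for $|\lambda|=1$. The operator $D$ raises weights
by $2$. Define
$$u^*(z)=\overline{u(jz)},$$
and call $u$ \emph{real} if $u^*=u$. The operation $*$ is antilinear and
multiplicative, preserves weights and commutes with $D$. We have
\begin{equation}\label{rules}
Dz_1=Dz_2=0,\qquad z_1^*=-z_2,\qquad z_2^*=z_1,\qquad
u^{**}=(-1)^ku\ \text{ in weight }k.
\end{equation}

Let $H^s_k$ be the Sobolev space of $\cx^n$-valued functions of weight $k$ with
$s$ derivatives in $L^2$, with an $SU(2)$-invariant norm. For even $k$ let
$\mathcal{R}^s_k\subset H^s_k$ be the subspace of real functions. Recall that
$H^2(S^3)$ is a Banach algebra of continuous functions.

\begin{lemma}\label{linear}
The map $u\mapsto\bigl(D^2u,u(o),Du(o)\bigr)$ defines isomorphisms
$$H^4_{-1}\to H^2_3\oplus\cx^{2n}\qquad\text{and}\qquad
\mathcal{R}^4_0\to\mathcal{R}^2_4\oplus\cx^{2n}.$$
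\end{lemma}

\begin{proof}
We may take $n=1$. Let $V_{m,k}$ be the space of spherical harmonics of degree
$m$ and weight $k$, where $|k|\le m$ and $k\equiv m \pmod 2$. The operator $D$
is the raising operator of an $\mathfrak{sl}_2$-triple. It kills $V_{m,m}$, and
for $k<m$ it maps $V_{m,k}$ onto $V_{m,k+2}$, multiplying $L^2$-norms by
$\frac12\sqrt{(m-k)(m+k+2)}$. For fixed $k$ this factor grows like $m$. Hence
for $k\ge-1$ the map $D:H^{s+1}_k\to H^s_{k+2}$ is onto, and its kernel is the
$(k+1)$-dimensional space of homogeneous polynomials of degree $k$ in $z_1,z_2$.

Since $D$ commutes with $*$, it follows that $D^2$ is onto in both cases. Its
kernel has complex dimension $0+2$ in the first case and real dimension $1+3$ in
the second. The two kernels therefore consist of the functions
\begin{equation}\label{kernel}
\begin{split}
e_{\alpha\beta}&=\alpha\bar z_1+\beta\bar z_2,\\
h_{\alpha\beta}&=z_1e_{\alpha\beta}+(z_1e_{\alpha\beta})^*
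=\re\alpha+i\bigl(|z_1|^2-|z_2|^2\bigr)\im\alpha+2i\im(\beta z_1\bar z_2),
\end{split}
\end{equation}
respectively, with $\alpha,\beta\in\cx$. Each of these has
$\bigl(u(o),Du(o)\bigr)=(\alpha,\beta)$.
\end{proof}

\section{The adapted hypercomplex structure}\label{hyper}

Let $f:S^3\to M$ be a map of class $H^4$. Applying $D$ to the holomorphic
coordinates of $f$ gives a section $Df$ of $f^*T^{1,0}M$. For any section $u$ of
this bundle put $\nabla_Du=Du+\Gamma(f)(Df,u)$. Since $D$ obeys the chain rule
for holomorphic functions, these definitions are independent of the chart, and
the usual rules of covariant differentiation along a curve remain valid.

Let $\sol$ be the set of maps, with the $H^4$ topology, such that
\begin{equation}\label{equation}
f(\lambda z)=f(z)\quad(|\lambda|=1),\qquad f(jz)=\tau f(z),\qquad \nabla_DDf=0.
\end{equation}
The constant maps in $\sol$ form a copy of $X$. The group $SU(2)$ acts on $\sol$
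by $A\cdot f=f\circ A^{-1}$, and this action factors through $SO(3)$. Define
$$\ev:\sol\to T^{1,0}M,\qquad \ev(f)=Df(o)\in T^{1,0}_{f(o)}M.$$

For sections along $f\in\sol$, weights and the operation $*$ are defined as
before, with the antilinear map induced by $\tau$ in place of complex
conjugation. As for geodesics, the linearisation of $\nabla_DDf$ at a solution
is the Jacobi operator
$$\Lambda_fu=\nabla_D\nabla_Du+R(u,Df)Df.$$
It commutes with $*$ and, by \eqref{rules}, with multiplication by $z_1$ and
$z_2$. Let $E_f$ be the space of $H^4$ solutions of $\Lambda_fe=0$ of weight
$-1$.

\begin{proposition}\label{moduli}
There are arbitrarily small $SO(3)$-invariant open neighbourhoods $W$ of $X$ in
$\sol$ with the following properties.
\begin{itemize}
\item[(a)] $W$ is a manifold on which $SO(3)$ acts smoothly, and $T_fW$ is the
space of real solutions of $\Lambda_fu=0$ of weight $0$.
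\item[(b)] $\ev$ is a diffeomorphism of $W$ onto a neighbourhood of $X$ in
$T^{1,0}M$.
\item[(c)] The $E_f$ form a smooth vector bundle over $W$, and in a real chart
the map $e\mapsto\bigl(e(o),De(o)\bigr)$ is an isomorphism $E_f\to\cx^{2n}$.
\end{itemize}
\end{proposition}

\begin{proof}
Work in a real chart centred at $x\in X$. There $\Gamma$ is a convergent power
series with real coefficients. As $H^2$ is a Banach algebra,
$$P(f)=D^2f+\Gamma(f)(Df,Df)$$
is a smooth map from a ball about $0$ in $\mathcal{R}^4_0$ to $\mathcal{R}^2_4$.
Its zeros are the points of $\sol$ near $x$, and its derivative at $0$ is $D^2$.
By Lemma \ref{linear} and the inverse function theorem,
$$f\mapsto\bigl(P(f),f(o),Df(o)\bigr)$$
is a diffeomorphism of a smaller ball $B$ onto an open set. So $B\cap\sol$ is a
submanifold with the stated tangent spaces, and $\ev$ is an open embedding of
it.

The operator $e\mapsto\bigl(\Lambda_fe,e(o),De(o)\bigr)$ on $H^4_{-1}$ depends
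smoothly on $f$. By Lemma \ref{linear} it is invertible at $f=0$, hence for all
$f\in B\cap\sol$ if $B$ is small. This gives (c).

The set $B\cap\sol$ is $SO(3)$-invariant. For small $B$, the $L^2$-projection
onto its tangent space $\ker D^2$ at $0$ is an equivariant chart on it. In this
chart the action is linear, hence smooth.

On the union of the sets $B\cap\sol$, over all $x$, the map $\ev$ is a local
diffeomorphism which is the identity on $X$. It is therefore injective on a
neighbourhood of $X$. Shrink each ball so that $B\cap\sol$ lies in this
neighbourhood, and let $W$ be the union of the resulting sets.
\end{proof}

We discard any components of $W$ which miss $X$, and identify $W$ with $\ev(W)$.
Since $e^{**}=-e$ in weight $-1$, each $E_f$ is a quaternionic vector space,
with
$$Ie=ie,\qquad Je=e^*,\qquad K=IJ.$$
Multiplication by $z_1$ turns solutions of weight $-1$ into solutions of weight
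$0$, so we have a real-linear map
\begin{equation}\label{iota}
\iota:E_f\to T_fW,\qquad \iota e=z_1e+(z_1e)^*=z_1e-z_2e^*.
\end{equation}
In a real chart $d\ev(u)=\bigl(u(o),Du(o)\bigr)$. Since $z_1=1$ and $z_2=0$ at
$o$, and $D$ kills both functions,
\begin{equation}\label{jet}
d\ev(\iota e)=\bigl(e(o),De(o)\bigr).
\end{equation}
By (b) and (c), $\iota$ is an isomorphism. We use it to transfer $I,J,K$ to
$TW$.

\begin{proposition}\label{structure}
$(I,J,K)$ is a hypercomplex structure on $W$ with properties {\rm(1)} and
{\rm(2)}.
\end{proposition}

\begin{proof}
The right-hand side of \eqref{jet} is complex-linear in $e$. So $I$ is the
complex structure of $T^{1,0}M$, and in particular it is integrable.

Let $A\in SU(2)$ and write $z_1\circ A^{-1}=az_1+bz_2$. The map
$e\mapsto e'=e\circ A^{-1}$ from $E_f$ to $E_{A\cdot f}$ commutes with $I$ and
$J$. By \eqref{rules},
\begin{equation}\label{rotation}
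(\iota e)\circ A^{-1}=(az_1+bz_2)e'+(\bar bz_1-\bar az_2)e'^*=\iota(q_Ae'),
\qquad q_A=a+\bar bJ.
\end{equation}
Thus the differential of $A$ is a quaternion-linear map followed by
multiplication by $q_A$. It carries the almost complex structure given by a unit
imaginary quaternion $\xi$ to that given by $q_A\xi q_A^{-1}$. As $A$ runs
through $SU(2)$, $q_A$ runs through all unit quaternions. So every $\xi$ is the
image of $I$ under a diffeomorphism of $W$. Hence every $\xi$ is integrable, and
(2) holds. Finally, a map $f$ is fixed by $SO(3)$ exactly when it is constant.
\end{proof}

\begin{remark}
Although we do not need it, here is the link with the twistor space of
\cite{Bi}. For $f$ near $X$ let $c_z(s)=\exp(sDf(z))$. Where they are defined,
the points
$$-z_1^{-2}\,\dot c_z(-\bar z_2/z_1)\qquad\text{and}\qquad
-z_2^{-2}\,\dot c_z(\bar z_1/z_2)$$
of $T^{1,0}M$ have weight $0$ and are killed by $D$. They are therefore
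holomorphic functions of $\zeta=z_2/z_1$ and of $1/\zeta$, respectively, and
they are related by the transition map \cite[(2.1)]{Bi}. So $f$ encodes a
twistor line, and Proposition \ref{moduli} takes the place of Kodaira's theorem.
\end{remark}

\section{Geodesics and the Obata connection}\label{geodesics}

For the flat line $X=\mathbb{R}$ the solutions of \eqref{equation} are the
functions $h_{\alpha\beta}$ of \eqref{kernel}. They form the flat hypercomplex
space $\qu=\cx^2$, with coordinates $(\alpha,\beta)$. Composition with a
geodesic maps this model into $W$.

\begin{proposition}\label{leaves}
If $W$ is small enough, then for every maximal non-constant geodesic $\gamma$,
with leaf $L$, the map $\Phi_\gamma(h)=\gamma\circ h$ is a hypercomplex
immersion of an open subset of $\qu$ onto $W\cap T^{1,0}L$. Thus {\rm(3)} holds.
\end{proposition}

\begin{proof}
The section $\dot\gamma(h)$ along $f=\gamma\circ h$ is real, has weight $0$ and
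is killed by $\nabla_D$. Also $Df=(Dh)\dot\gamma(h)$. Hence, for scalar
functions $e$,
$$\nabla_DDf=(D^2h)\dot\gamma(h)=0,\qquad
\Lambda_f\bigl(e\,\dot\gamma(h)\bigr)=(D^2e)\dot\gamma(h).$$
So $f\in\sol$. We take as the domain of $\Phi_\gamma$ the open set of those $h$
for which $f$ is defined and lies in $W$. Under \eqref{iota} the differential of
$\Phi_\gamma$ is $e\mapsto e\,\dot\gamma(h)$, which is injective and commutes
with $I$ and $J$. Moreover
$$\ev(\gamma\circ h_{\alpha\beta})=\beta\dot\gamma(\alpha)\in T^{1,0}L.$$

It remains to see that all of $W\cap T^{1,0}L$ is reached. Given a point
$\beta\dot\gamma(\alpha)$, reparametrise $\gamma$ so that $\alpha=is$ is
imaginary and $\dot\gamma(0)$ is a unit vector for an auxiliary Riemannian
metric. If this point is close to $x\in X$, then so is its base point
$s\dot\gamma(0)\in M$. Hence $\gamma(0)$ is close to $x$, and $s$ and $\beta$
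are small. So $\gamma\circ h_{\alpha\beta}$ is defined and close to the constant
map $x$, uniformly in $\gamma$. We can therefore choose a smaller neighbourhood
$W'$ as in Proposition \ref{moduli} such that
$\beta\dot\gamma(\alpha)\in\ev(W')$ implies $\gamma\circ h_{\alpha\beta}\in W$.
Then $\gamma\circ h_{\alpha\beta}\in W'$, because $\ev$ is injective on $W$.
Replace $W$ by $W'$.
\end{proof}

In particular, the point $v\in M\cap W$ of the zero section is the map
\begin{equation}\label{M}
f_v(z)=\exp\bigl(i(|z_1|^2-|z_2|^2)v\bigr).
\end{equation}

A hypercomplex manifold has a unique torsion-free connection for which $I,J,K$
are parallel, the Obata connection \cite{Ob}. A hypercomplex map $\Phi$ is
affine for these connections. Indeed, $S=\nabla d\Phi$ is symmetric and
quaternion-linear in each argument, so $IJS(a,b)=S(Ia,Jb)=JIS(a,b)$ and $S=0$.

\begin{proposition}
Properties {\rm(4)} and {\rm(5)} hold.
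\end{proposition}

\begin{proof}
The map $\Phi_\gamma$ sends the straight line of real constants $h=t$ in $\qu$
to the curve $\gamma(t)$ in $X$. So every geodesic of $\nabla$ is a geodesic of
the Obata connection, which is (4). Likewise $\Phi_\gamma$ sends the plane
$\beta=0$ to the leaf, which is therefore flat and totally geodesic.

By uniqueness, $SO(3)$ preserves the Obata connection. Since $Df$ has weight
$2$, the matrix $\operatorname{diag}(\lambda,\bar\lambda)$ multiplies $\ev(f)$
by $\lambda^{-2}$. Thus $M\cap W$ is the fixed point set of a circle of affine
maps, and so it is totally geodesic. It is a complex submanifold for $I$, which
is parallel.

Finally, the curvature $F$ of any Obata connection has type $(1,1)$. To see
this, let $a,b$ have type $(1,0)$ and $c$ type $(0,1)$ for $I$. The two sides of
the Bianchi identity $F(a,b)c=-F(b,c)a-F(c,a)b$ have opposite types, so both
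vanish. As $F(a,b)$ commutes with $J$, which exchanges the types, $F(a,b)=0$.
\end{proof}

\section{Hyperk\"ahler metrics}\label{metric}

Now let $\nabla$ be the Levi-Civita connection of $g$. Two solutions of
$\Lambda_fu=0$ have a Wronskian
$$w(u,u')=g(\nabla_Du,u')-g(u,\nabla_Du').$$
It is killed by $D$, because $R(\cdot,Df)Df$ is symmetric for $g$. For
$e,e'\in E_f$ the function $w(e,e')$ has weight $0$, so it is constant.
Evaluating at $o$ and using Proposition \ref{moduli}(c), we see that $w$ is a
complex symplectic form on $E_f$. It satisfies
$w(e^*,e'^*)=\overline{w(e,e')}$. Hence $w(e,e'^*)$ is a non-degenerate
Hermitian form, and
$$G(\iota e,\iota e')=\re w(e,e'^*)$$
is a pseudo-Riemannian metric on $W$, invariant under $I,J,K$.

\begin{proposition}
The metric $G$ is hyperk\"ahler and has the properties in {\rm(6)}.
\end{proposition}

\begin{proof}
The map $e\mapsto e\circ A^{-1}$ preserves $w$ and $*$, and unit quaternions
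preserve $G$. So $G$ is $SO(3)$-invariant by \eqref{rotation}.

Put $\omega_\xi=G(\xi\,\cdot,\cdot)$. By the definition of $G$, the values of
these forms on $(\iota e,\iota e')$ are given by
$$w(e,e')=\omega_J+i\omega_K,\qquad w(e,e'^*)+w(e^*,e')=-2i\omega_I.$$
For $z\in S^3$ define a complex $1$-form on $W$ by $\theta_z(u)=g(Df,u)(z)$,
$u\in T_fW$. Since $\nabla$ is metric and torsion-free,
$d\theta_z(u,u')=w(u,u')(z)$. Substituting \eqref{iota} gives
\begin{equation}\label{forms}
d\theta_z=z_1^2(\omega_J+i\omega_K)+2iz_1z_2\,\omega_I+z_2^2(\omega_J-i\omega_K).
\end{equation}
As this holds for all $z$, the forms $\omega_I,\omega_J,\omega_K$ are closed.
The complex structures are integrable, so $G$ is hyperk\"ahler.

Next take $z=(1,1)/\sqrt2$. Since $D(|z_1|^2-|z_2|^2)=-2z_1z_2$, formula
\eqref{M} gives $f_v(z)=\pi(v)$ and $Df_v(z)=-iv$. So $\theta_z=-i\Theta$ on
$M\cap W$. The right-hand side of \eqref{forms} is now $\omega_J+i\omega_I$.
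Taking imaginary parts, we find $G(\cdot,I\cdot)=-\omega_I=d\Theta$ on
$M\cap W$.

At a point $x\in X$, the space $E_x$ consists of the functions
$e=e_{\alpha\beta}$ with $\alpha,\beta\in T_xX\otimes\cx$. We have
$e^*=e_{\bar\beta,-\bar\alpha}$, so
$$G(\iota e,\iota e)=g(\alpha,\bar\alpha)+g(\beta,\bar\beta).$$
This form has signature $(4p,4q)$, and it restricts to $g$ on
$T_xX=\{\alpha=\bar\alpha,\ \beta=0\}$. Every component of $W$ meets $X$, so the
signature is $(4p,4q)$ everywhere.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
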